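\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\FI}{\mathtt{FI}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ho}{H}
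\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}

\title[Higher stability beyond $i$-acyclic spaces]{Higher representation stability in orbit configuration spaces beyond the $i$-acyclic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bibby and Gadish proved higher representation stability for orbit configuration spaces of $i$-acyclic spaces, and conjectured that $i$-acyclicity can be dropped. We determine how much of it is needed. Suppose that $\Ho_c^*(X)\to\Ho^*(X)$ vanishes in the top $a$ degrees. Then stability of order $k$ holds with an optimal range when $k<a$, it holds qualitatively when $k=a$, and it can fail for every $k>a$. The first case covers all complex affine varieties. The last disproves the conjecture in every positive order, and also disproves its companion on orbiting pairs. For oriented manifolds and rational coefficients, the conjecture is true exactly in orders $0$ and $1$. The proof of this rests on a transfer, which also halves the slope of the known rational bound on generation degrees for closed manifolds.
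\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a locally compact Hausdorff space with an action of a finite group $G$ that is free outside a finite set, and let $T\subset X$ be finite and $G$-invariant. The orbit configuration spaces
\[
\Conf^n_G(X,T)=\{(x_1,\dots,x_n)\in (X\setminus T)^n \mid Gx_i\neq Gx_j \text{ for } i\neq j\}
\]
have Borel--Moore homology groups $\cH[n]=\Ho^{BM}_*(\Conf^n_G(X,T))$. Under the cross product these form a $G$-twisted commutative algebra (GTCA) $\cH$.

Let $d$ be the top degree of $\Ho^{BM}_*(X)$. A class in $\cH[n]$ of degree $dn-j$ has \emph{weight} $n$ and \emph{codimension} $j$, and we record codimension as a superscript. Put
\[
U_k=\bigoplus_{i\leq k}\Ho^{BM}_{d-i}(X),\qquad \cQ_k=\cH/U_k\cH .
\]
Thus $\cQ_k$ is what remains after the first $k+1$ stabilization operations have been factored out. Say that $X$ is \emph{stable of order $k$} if, for every $j\in\ZZ$,
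\[
\cQ_k[n]^{kn+j}=0\quad\text{for all } n\gg0 .
\]
Equivalently, each module $\bigoplus_n\cQ_{k-1}[n]^{kn+j}$ is finitely generated under multiplication by $\Ho^{BM}_{d-k}(X)$.

Bibby and Gadish \cite{BG} factored the $E^1$-page of a spectral sequence for $\cH$ into free GTCAs (their Theorem A), and deduced stability of order $0$ whenever $d\geq2$ (Theorem B). They proved stability of higher order, with an explicit range, when $X$ is \emph{$i$-acyclic}, meaning that $\Ho^*_c(X)\to\Ho^*(X)$ is zero (Theorem C). They conjectured that every $X$ is stable of every order $k<\frac{d-1}{2}$ \cite[Conjecture 4.3.11]{BG}.

We show that the answer depends on the number
\[
a(X)=\min\{i\geq 0\mid \Ho^{d-i}_c(X)\to\Ho^{d-i}(X)\text{ is nonzero}\}.
\]
It equals $\infty$ for $i$-acyclic spaces and $0$ for compact ones.

\subsection{Higher stability}
Write $R_U$ for the free GTCA on $U$ in weight one. An $R_U$-module is \emph{semi-free} if its associated graded for the powers of the augmentation ideal is free. Over a field of characteristic zero, this is the same as being free. Our coefficients lie in a Noetherian ring, as in \S\ref{conventions}.

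\begin{introthm}[\textbf{Higher stability without $i$-acyclicity}]\label{thm:main}
Let $d\geq2$ and $0\leq k\leq\frac{d-1}{2}$.
\begin{enumerate}
\item If $k<a(X)$, then $\cH$ is semi-free over $R_{U_k}$. Cross products with $U_k$ span $\Ho^{BM}_{dn-j}(\Conf^n_G(X,T))$ under the symmetric group whenever
\[
j<\min\left(k+1,\tfrac{d-1}{2}\right)n .
\]
This range is optimal.
\item If $k\leq a(X)$ and $k<\frac{d-1}{2}$, then $X$ is stable of order $k$.
\end{enumerate}
\end{introthm}

For topological spaces, the case $a(X)=\infty$ recovers \cite[Theorem C]{BG}, and the case $k=0$ of (2) is the finite generation in \cite[Theorem B]{BG} for $d\geq 2$. Semi-freeness says that the factor $R_{U_k}$ in \cite[Theorem A]{BG} survives to homology, even when the spectral sequence does not collapse.

\begin{example}[\textbf{Affine varieties}]
Let $X$ be a complex affine variety of dimension $m\geq1$, possibly singular, and take field coefficients. Then $d=2m$ and $\Ho^j(X)=0$ for $j>m$, so (1) holds for every $k\leq\frac{d-1}{2}$. Such varieties need not be $i$-acyclic: a product of punctured curves of positive genus is not.
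\end{example}

\subsection{Failure of higher stability}
The bound $k\leq a(X)$ cannot be relaxed, for any value of $a(X)$.

\begin{introthm}[\textbf{Counterexamples}]\label{thm:counter}
Take $G=1$, $T=\emptyset$ and rational coefficients. Let $0\leq a<k$ and put $d=4k+1-2a$, so that $k<\frac{d}{2}-1$. There is a space $X$ of homological dimension $d$ with $a(X)=a$ and the following property: for every $m\geq1$, some class in $\cH[4m]^{4mk}$ lies outside the ideal generated by $\Ho^{BM}_*(X)$. In particular, $X$ is not stable of order $k$.

For odd $a$ one can take $X=(S^a\times S^{d-a})\setminus\pt$.
\end{introthm}

Thus Conjecture 4.3.11 of \cite{BG} is false in every order $k\geq1$. The punctured manifold $S^1\times S^6$ already violates it in order $2$. The same example disproves the conjecture on orbiting pairs \cite[Conjecture 4.4.3]{BG}; see \S\ref{sec:orbiting}.

\subsection{Closed manifolds}
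Closed manifolds have $a(X)=0$, but they carry extra operations that give one more order of stability.

\begin{introthm}[\textbf{Closed manifolds}]\label{thm:closed}
Let $M$ be a closed connected smooth manifold of dimension $d\geq 2$ and Euler characteristic $\chi$. Fix $j$, and let $\delta$ be the degree of the polynomial that eventually equals $\dim\Ho^j(\Conf^n(M);\QQ)$.
\begin{enumerate}
\item For $s\geq0$ with $s>\chi$, the $\FI$-module $\Ho^j(\Conf^{s+\bullet}(M);\QQ)$ is free. In particular, $\Ho^j(\Conf^\bullet(M);\QQ)$ is free when $\chi<0$.
\item The $\FI$-module $\Ho^j(\Conf^\bullet(M);\QQ)$ is generated in degrees at most $\max(\delta+1,2\chi)$. Neither term can be lowered in general.
\end{enumerate}
\end{introthm}

One has $\delta\leq j$ for $d\geq3$ and $\delta\leq 2j$ for $d=2$ \cite{CEF,CMNR}. The best general bounds on generation degree that we know of are $2j$ and $4j$ respectively, and these hold integrally. They are due to Miller--Wilson, with refinements by Bahran and Gu\`es; see \cite{MW,Ba}. Rationally, Theorem \ref{thm:closed} replaces them by $j+1$ and $2j+1$ for large $j$.

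\begin{introcor}[\textbf{The conjecture for manifolds}]\label{cor:manifolds}
Take $G=1$ and rational coefficients. Every connected oriented smooth manifold with finite-dimensional homology is stable of order $k$ when $k\leq1$ and $k<\frac{d-1}{2}$. For each $k\geq2$ there is such a manifold, of dimension $4k-1$, that is not stable of order $k$.
\end{introcor}

\subsection{Relation to previous work}
The closest work after \cite{BG} is that of Ho \cite{Ho}. For $G=1$ and characteristic zero, he proves vanishing and finite generation for the \emph{derived} quotients of $\cH$, and in that sense settles the two conjectures. Proposition \ref{prop:derived} below is an integral, equivariant version of his estimate, and is anticipated in \cite[Remark 4.3.2]{BG}. The conjectures as stated concern the ordinary quotients, and Theorem \ref{thm:counter} shows that the difference is real. Ho also proves order-one stability for noncompact manifolds, without an explicit range. When suitable $C_\infty$-operations vanish, he proves freeness over algebras built from the top homology of $X$.

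The proof of Theorem \ref{thm:main} adds points near infinity, as in the $\FI\sharp$-structure of Church--Ellenberg--Farb \cite{CEF} and the work of Arabia and Petersen on $i$-acyclic spaces \cite{Ar,Pe20}. Our observation is that this can be done for one cohomology class at a time.

For closed manifolds, related uses of vector fields appear in Cantero--Palmer \cite{CP} and Ellenberg--Wiltshire-Gordon \cite{EW}. The relations \eqref{eq:relations} below are of the kind familiar from parabolic category $\mathcal O$ and Schur--Weyl duality in complex rank \cite{En}.

\subsection{Conventions}\label{conventions}
Coefficients lie in a commutative Noetherian ring $\K$. We assume that the sheaf cohomology $\Ho^*_c(X)$ is a finitely generated projective $\K$-module, so that $\Ho^{BM}_*(X)$ is its dual, and that $d\geq2$. Unlike \cite{BG}, we do not treat \'etale or sheaf coefficients. Koszul signs are suppressed.

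Replacing $X$ by $X\setminus T$ preserves these assumptions and leaves $\Ho_c^j$ unchanged for $j\geq2$. It also preserves the vanishing of $\Ho^j_c\to\Ho^j$ in those degrees. The classes and hypotheses in Theorem \ref{thm:main} lie in degrees at least $2$, so from now on $T=\emptyset$.

\subsection{Outline of this paper}
\S\ref{sec:modules} collects the algebra that we need. \S\ref{sec:models} constructs two cochain models and bounds the derived quotients. \S\ref{sec:stability} compares these with the ordinary quotients and proves Theorem \ref{thm:main}. The counterexamples are in \S\ref{sec:counter}, and closed manifolds are treated in \S\ref{sec:closed}.

\section{Modules over free GTCAs}\label{sec:modules}

Let $U$ be a graded $G$-module that is finitely generated and projective over $\K$. Put $R=R_U$, with augmentation ideal $R_+$. The free $R$-module on a species $Q$ is
\[
(R\otimes Q)[I]=\bigoplus_{S\subseteq I}U^{\otimes S}\otimes Q[I\setminus S].
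\]
This formula does not involve $G$. We may therefore forget the action of $G^I$ when checking that a map is bijective or that a module is finitely generated.

\begin{definition}[\textbf{Semi-free modules}]
For an $R$-module $N$, put $Q(N)=N/R_+N$. Call $N$ \emph{semi-free} if the canonical surjection $R\otimes Q(N)\to\bigoplus_m R_+^mN/R_+^{m+1}N$ is bijective.
\end{definition}

Over a field of characteristic zero, an equivariant section of $N\to Q(N)$ exhibits a semi-free module as free. In that case free modules are also projective.

\begin{lemma}\label{lem:five}
If $f\colon C\to C'$ is a quasi-isomorphism between complexes of semi-free $R$-modules, then $Q(f)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In weight $n$ the $R_+$-adic filtration is finite. Its $m$-th quotient is a sum of copies of $U^{\otimes m}\otimes Q(C)[n-m]$. By induction on $n$, the map $f$ is a quasi-isomorphism on the quotients with $m\geq1$. The five lemma gives the case $m=0$.
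\end{proof}

\begin{fact}[\textbf{Noetherianity}]\label{fact:noeth}
If $U$ is concentrated in one degree, then submodules of finitely generated $R_U$-modules are finitely generated.
\end{fact}
This is a theorem of Sam--Snowden \cite[Corollary 7.1.5]{SS}, in the form used in the proof of \cite[Theorem 4.2.1]{BG}. If the degree is odd, one first twists by the sign representations.

\section{Cochain models for orbit configuration spaces}\label{sec:models}

Call a complex of $\K$-modules \emph{cofibrant} if it is degreewise projective and homotopically projective. Cofibrant complexes are closed under summands, tensor products, extensions and kernels of surjections. A quasi-isomorphism between them is a homotopy equivalence. Such a complex is \emph{perfect in degrees $\leq q$} if it is homotopy equivalent to a bounded complex of finitely generated projectives in degrees $\leq q$. We write $(-)^\vee$ for the degreewise $\K$-linear dual.

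\subsection{Cochains with disjoint supports}
Let $\cS$ be the Alexander--Spanier resolution of the constant sheaf on $X$, formed from finitely valued integral cochains and tensored with $\K$. Put $A=\Gamma_c(X,\cS)$. This is the complex used by Massey \cite{Ma}.

Indicator functions of finite unions of boxes serve as cutoff functions on $X^I$. Hence $\cS^{\boxtimes I}$ is a $c$-soft resolution of the constant sheaf, and its compactly supported sections are $A^{\otimes I}$ \cite[II.15]{Br}.

For $\K=\ZZ$, the compactly supported sections over a closed subset of $X^I$ are, in each multidegree, a torsion-free commutative ring generated by idempotents. Such a ring is a free abelian group by the N\"obeling--Bergman theorem \cite{Be}. The sections over an open subset form a subgroup of $A^{\otimes I}$, so they are free too. By base change, all these complexes are cofibrant for every $\K$.

Put
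\[
D_I=\Gamma_c(\Conf^I_G(X),\cS^{\boxtimes I})\subseteq A^{\otimes I}.
\]
Then $\cH[I]$ is the homology of $D_I^\vee$.

Since $\Ho_c^*(X)$ is projective, we may split $A$ as the sum of its cohomology and a contractible complex. For a graded $G$-stable summand $U\subseteq\Ho^{BM}_*(X)$, this gives a split surjective chain map $\rho\colon A\to U^\vee$. Its kernel $A_U$ is homotopy equivalent to the annihilator of $U$ in $\Ho^*_c(X)$.

Apply $\rho$ to the tensor factors indexed by $S\subseteq I$. The support of the result lies in the projection of the original support, so we obtain \emph{contractions}
\[
\rho_S\colon D_I\to D_{I\setminus S}\otimes (U^\vee)^{\otimes S}.
\]
Their duals make $D^\vee$ a complex of $R_U$-modules, and they induce the cross product on $\cH$.

\subsection{The partition complex}
We use Petersen's resolution \cite{Pe17}, indexed by ordinary set partitions.

For a nonempty set $B$, let $X^{[B]}\subseteq X^B$ consist of the tuples that lie in a single $G$-orbit. Put $A_B=\Gamma_c(X^{[B]},\cS^{\boxtimes B})$. After deleting finite sets, $X^{[B]}$ is homeomorphic to $G^{|B|-1}\times X$. Hence $A_B$ is perfect in degrees $\leq d$.

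A partition $\pi$ of $I$ determines the closed set $X_\pi=\prod_{B\in\pi}X^{[B]}$. Let
\[
E_I=\bigoplus_{\hat0=\pi_0<\dots<\pi_p}\Big(\bigotimes_{B\in\pi_p}A_B\Big)[-p].
\]
Its differential is the internal one plus the alternating sum of the maps that insert a partition into the chain and restrict.

For $x\in X^I$, the partitions with $x\in X_\pi$ form an interval $[\hat0,\pi_x]$. The stalk at $x$ of the underlying complex of sheaves computes the reduced cohomology of $(\hat 0,\pi_x]$. It is therefore acyclic unless $\pi_x=\hat0$, that is, unless $x$ is a configuration. Thus the inclusion $D_I\to E_I$ into the term $p=0$ is a quasi-isomorphism.

The chains for which $\{i\}$ is not a block of $\pi_p$ span a subcomplex of $E_I$, with quotient $E_{I\setminus i}\otimes A$. Projecting to this quotient and applying $\rho$ extends the contractions from $D$ to $E$.

Let $E_I^U$ be the common kernel of the contractions $\rho_i$, for $i\in I$. It is obtained from $E_I$ by replacing $A$ with $A_U$ on each singleton block. Since $A=A_U\oplus U^\vee$, the complex $E^\vee$ consists of free $R_U$-modules, and $Q(E^\vee)=(E^U)^\vee$.

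Filter by the rank of $\pi_p$. Then
\begin{equation}\label{eq:gr}
\gr E^U_I=\bigoplus_\pi C_\pi\otimes\bigotimes_{B\in\pi,\ |B|=1}A_U\otimes\bigotimes_{B\in\pi,\ |B|\geq2}A_B .
\end{equation}
Here $C_\pi$ is the complex of chains ending at $\pi$. Intervals in the partition lattice are geometric lattices, so $C_\pi$ is homotopy equivalent to a finite free module in degree $\sum_{B\in\pi}(|B|-1)$. In particular, $E^U_I$ is perfect.

\subsection{Derived quotients}
Let $\bQ_k$ denote the homology of $(E^{U_k})^\vee$, where $U_{-1}=0$. For \S\ref{sec:closed} we also allow $s$ \emph{marked points}. This means using $I\mapsto E_{[s]\sqcup I}$, contracting only at elements of $I$, and taking $|I|$ as the weight. Codimension is then measured from $d(s+|I|)$.

\begin{proposition}[\textbf{Bounds on derived quotients}]\label{prop:derived}
The following hold, with or without marked points.
\begin{enumerate}
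\item $\bQ_k[n]^j=0$ for $j<\min(k+1,\frac{d-1}{2})n$.
\item If $0\leq k<\frac{d-1}{2}$, then each $\bigoplus_n\bQ_{k-1}[n]^{kn+j}$ is finitely generated under multiplication by $\Ho^{BM}_{d-k}(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider \eqref{eq:gr} with $U=U_k$. An unmarked singleton contributes codimension at least $k+1$, and a marked one contributes at least $0$. A block of size $b\geq2$ contributes at least
\[
db-(d+b-1)=(d-1)(b-1)\geq\tfrac{d-1}{2}\,b .
\]
This proves (1), already for the associated graded complex.

For (2), put $R'=R_{\Ho^{BM}_{d-k}(X)}$. Then $(E^{U_{k-1}})^\vee$ is a filtered complex of $R'$-modules, with associated graded $R'\otimes(\gr E^{U_k})^\vee$.

The first page of its spectral sequence is therefore free over $R'$. By the estimate above, its generators of weight $n$ have codimension at least $(k+\frac12)n$. Multiplication by $R'$ preserves each line of codimensions $kn+j$, and on that line only generators of weight at most $2j$ occur. So the first page is finitely generated on each line.

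By Fact \ref{fact:noeth}, the same holds for the last page. The filtration is finite in each weight, so it holds for the abutment as well.
\end{proof}

\section{Higher representation stability}\label{sec:stability}

\subsection{Splitting off classes at infinity}

\begin{definition}[\textbf{Peripheral summands}]
A graded $G$-stable summand $U\subseteq\Ho^{BM}_*(X)$ is \emph{peripheral} if the kernel of $\Ho^*_c(X)\to\Ho^*(X)$ surjects onto $U^\vee$.
\end{definition}

\begin{theorem}[\textbf{Partial product decomposition}]\label{thm:split}
If $U$ is peripheral, then $\cH$ is semi-free over $R_U$. Moreover, $\cH/U\cH$ is isomorphic to the homology of $(E^U)^\vee$, compatibly with permutations and with multiplication by $\Ho^{BM}_*(X)$.
\end{theorem}

\begin{proof}
\emph{Step 1: moving cocycles off compact sets.}
For compact $K\subseteq X$, the sequence
\[
\Ho_c^*(X\setminus K)\to\Ho^*_c(X)\to\Ho^*(K)
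\]
is exact, and its second map factors through $\Ho^*(X)$. Hence $\Ho^*_c(X\setminus K)$ surjects onto $U^\vee$. By projectivity there is a chain map $\sigma\colon U^\vee\to\Gamma_c(X\setminus K,\cS)$ with $\rho\sigma=\mathrm{id}$. Its image is finitely generated, so it is supported in a compact subset of $X\setminus K$.

\emph{Step 2: filtering by contractions.}
Let $F_mD_I$ be the common kernel of the $\rho_S$ with $|S|=m+1$, and put $P_I=F_0D_I$. Contraction gives an injective chain map
\begin{equation}\label{eq:cofree}
F_mD_I/F_{m-1}D_I\longrightarrow\bigoplus_{|S|=m}P_{I\setminus S}\otimes(U^\vee)^{\otimes S}.
\end{equation}
We claim that it is bijective.

Let $N\subseteq P_{I\setminus S}$ be a finitely generated subcomplex. Its elements are supported in $K^{I\setminus S}$ for some compact $G$-invariant set $K$. Using Step 1, choose successively maps $\sigma_i$ for $i\in S$. Take each to be supported away from $K$ and from the $G$-translates of the earlier supports. Then
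\[
\lambda_S\colon N\otimes(U^\vee)^{\otimes S}\to D_I,\qquad
\xi\otimes\bigotimes_{i\in S}u_i\mapsto\xi\otimes\bigotimes_{i\in S}\sigma_i(u_i)
\]
is a well-defined chain map, and it satisfies
\begin{equation}\label{eq:triangular}
\rho_S\lambda_S=\mathrm{id},\qquad \rho_i\lambda_S=0\quad\text{for } i\notin S .
\end{equation}
So $\lambda_S$ lands in $F_{|S|}D_I$ and lifts the given part of the $S$-th summand of \eqref{eq:cofree}. This proves the claim.

\emph{Step 3: identifying $P$.}
By \eqref{eq:cofree} and induction on $|I|$, each $P_I$ is cofibrant. The complex $E_I$ has the same kind of filtration, with $E^U$ in place of $P$, and $D_I\to E_I$ respects the filtrations. Induction and the five lemma, as in Lemma \ref{lem:five}, show that $P_I\to E^U_I$ is a quasi-isomorphism. It is therefore a homotopy equivalence.

In particular, there is a homotopy equivalence $N_I\to P_I$ from a bounded complex of finitely generated projectives.

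\emph{Step 4: passing to homology.}
Apply Step 2 to the images of the complexes $N_{I\setminus S}$. This gives a chain map
\[
\Phi=\sum_S\lambda_S\colon\bigoplus_{S\subseteq I}N_{I\setminus S}\otimes(U^\vee)^{\otimes S}\to D_I .
\]
Filter the source by $|S|$. By \eqref{eq:cofree}, $\Phi$ is a quasi-isomorphism on associated graded complexes, so it is a homotopy equivalence. Writing $W[I]$ for the homology of $P_I^\vee$, we obtain an isomorphism
\[
\Phi^*\colon\cH[I]\xrightarrow{\ \sim\ }\bigoplus_{S\subseteq I}U^{\otimes S}\otimes W[I\setminus S].
\]
Its component for $S=\emptyset$ is the restriction map $q\colon\cH[I]\to W[I]$, which is therefore surjective.

Let $u\in U^{\otimes S'}$ and $y\in\cH[I\setminus S']$. By \eqref{eq:triangular}, the $S$-component of $\Phi^*(uy)$ vanishes unless $S'\subseteq S$. It equals $u\otimes q(y)$ when $S=S'$.

Descending induction on $m$ now shows that $\Phi^*$ carries $(R_+^m\cH)[I]$ onto the sum of the terms with $|S|\geq m$. For $m=1$, this says that $q$ induces $Q(\cH)\cong W$. For general $m$, it says that the canonical map $R_U\otimes Q(\cH)\to\gr\cH$ is bijective.

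Finally, the inclusions $D\supseteq P\subseteq E^U$ commute with permutations and with contraction against any class of $X$. This gives the stated compatibility.
\end{proof}

\subsection{The stable range}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k<a(X)$, then $U_k$ is peripheral. Theorem \ref{thm:split} gives semi-freeness and $\cQ_k\cong\bQ_k$, and Proposition \ref{prop:derived}(1) gives the range. If $k\leq a(X)$, then $U_{k-1}$ is peripheral, so $\cQ_{k-1}\cong\bQ_{k-1}$. Proposition \ref{prop:derived}(2) then proves (2).

For optimality, first let $X=\RR^d\sqcup\RR^{d-k-1}$ with $k+1\leq\frac{d-1}{2}$. The configurations lying in the second component form an open and closed subspace. Its fundamental class has codimension $(k+1)n$ and survives in $\cQ_k$.

Next let $X=\RR^d$. The product of the Arnold classes of $m$ disjoint pairs has weight $2m$ and codimension $(d-1)m$. It is not a sum of classes pulled back from fewer points, so it also survives.
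\end{proof}

\begin{remark}
The range in \cite[Theorem C]{BG} is printed as $j\leq(k+1)n$. Its proof gives the strict inequality, and the first example above shows that strictness is needed.
\end{remark}

\section{Counterexamples to higher stability}\label{sec:counter}

In this section $G=1$ and $\K=\QQ$.

\subsection{The Chevalley--Eilenberg model}
Let $X$ be paracompact, and let $\sA$ be a finite-dimensional, possibly nonunital, commutative dg algebra that models its compactly supported cochains. We use the following theorem of Petersen and Ho. The twisted commutative algebra $\cH$ is the Chevalley--Eilenberg cohomology of the free twisted Lie algebra on one shifted generator, tensored with $\sA$. See \cite[\S8]{Pe20} and \cite{Ho}, and also \cite[\S2.2]{KL} for compatibility with products.

We evaluate this theorem on a super vector space. Let $L$ be the free Lie superalgebra on two generators $v_1,v_2$ of parity $\epsilon$, and let $V$ be two-dimensional of the opposite parity. Then
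\begin{equation}\label{eq:CE}
\bigoplus_n\cH[n]\otimes_{\sym_n}(V^\vee)^{\otimes n}\cong\Ho^*_{CE}(\sA\otimes L)
\end{equation}
as algebras.

Choose homogeneous bases of $\sA$ and $L$. The Chevalley--Eilenberg complex is free supercommutative on generators $\alpha(l)$ dual to the elements $\alpha\otimes l$. If $l$ has length $\ell$, then $\alpha(l)$ has weight $\ell$, Borel--Moore degree $|\alpha|+\ell-1$, and parity $|\alpha|+\ell\epsilon+1$. The differential $\mathsf d$ has a linear part dual to the differential of $\sA$, and a quadratic part dual to the bracket.

The functor on the left of \eqref{eq:CE} is exact and monoidal. So it suffices to find classes on the right that lie outside the ideal generated by weight one.

\subsection{The spaces}
Fix $0\leq a<k$, and put $d=4k+1-2a$ and $b=d-a$. Then $d$ is odd and $b>a$. Take $\epsilon\equiv a\pmod 2$. In each case below we single out some even generators $x$ of degree $b$, two odd generators $f_1,f_2$, and three even generators $e_1,e_2,e_3$.

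\emph{Case 1: $a$ is odd.}
Let $X=(S^a\times S^b)\setminus\pt$. Its one-point compactification is formal, so we may take $\sA=\langle\gamma,\beta,\omega=\gamma\beta\rangle$, in degrees $a,b,d$. Put $x_j=\beta(v_j)$ and $f_j=\gamma(v_j)$. Let $e_1,e_2,e_3$ be $\omega(l)$ for $l=[v_1,v_1],[v_1,v_2],[v_2,v_2]$. Up to a common sign,
\[
\mathsf de_1=x_1f_1,\qquad \mathsf de_2=x_2f_1+x_1f_2,\qquad \mathsf de_3=x_2f_2 .
\]

\emph{Case 2: $a>0$ is even.}
Let $W=S^b\vee S^b\vee S^b$ and $X=(S^a\times W)\setminus\pt$, where the deleted point lies over the wedge point. By formality we may take $\sA=\langle\gamma,\beta_i,\omega_i=\gamma\beta_i\rangle$, with $1\leq i\leq 3$. Put $x_{ij}=\beta_i(v_j)$, $f_j=\gamma(v_j)$ and $e_i=\omega_i([v_1,v_2])$. Up to sign,
\begin{equation}\label{eq:generic}
\mathsf de_i=x_{i2}f_1-x_{i1}f_2 .
\end{equation}

In both cases $X$ is homotopy equivalent to a complex of dimension $b$. It also contains a sphere $\{q\}\times S^b$ that pairs nontrivially with $\Ho^b_c(X)$. Hence $a(X)=a$.

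\emph{Case 3: $a=0$.}
Let $\sA$ have basis $1,u,\sigma,\tau,y_i,\omega_i$, with $1\leq i\leq3$, in degrees $0,2,3,4,d-3,d$. Apart from multiplication by $1$, the nonzero products and differentials are
\[
u^2=\tau,\qquad \sigma y_i=\omega_i,\qquad \sigma\mapsto\tau .
\]
Thus $\omega_i$ represents the Massey product $\langle u,u,y_i\rangle$. Since $d\geq5$, this algebra is simply connected, so it models a finite simplicial complex $X$ \cite{Su}. As $X$ is compact, $a(X)=0$.

We replace $\sA\otimes L$ by the dg Lie subalgebra that omits $\sigma\otimes v_j$ and $\tau\otimes v_j$ from the basis. The quotient is acyclic, so the cohomology algebra does not change. Put $\gamma=1$ and $\beta_i=\omega_i$, and define $x_{ij},f_j,e_i$ as in Case 2. Then \eqref{eq:generic} holds again.

\subsection{Indecomposable powers}
In all three cases $\mathsf de_i=m_{1i}f_1+m_{2i}f_2$, where $(m_{ji})$ is a $2\times3$ matrix of linear forms in the $x$'s. Its three maximal minors have no common factor. In Case 1 they are $x_1^2,x_1x_2,x_2^2$, and in the other cases the matrix is generic.

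Let $z$ be the determinant of the matrix obtained by appending the row $(e_1,e_2,e_3)$. It is an even cycle of weight $4$ and degree
\[
2b+d+1=4(d-k).
\]
Hence $z^m$ has weight $4m$ and codimension $4mk$.

\begin{lemma}\label{lem:cramer}
The common kernel of the derivations $\mathsf D_j=\sum_i m_{ji}\,\partial/\partial e_i$ on $\QQ[x,e]$ is the polynomial ring $\QQ[x][z]$.
\end{lemma}
\begin{proof}
Over $\QQ(x)$, these are two independent constant vector fields on a three-dimensional space. Both kill $z$, so their common kernel is $\QQ(x)[z]$. The coefficients of $z$ have no common factor, and by Gauss's lemma neither do those of $z^m$. Thus $cz^m\in\QQ[x,e]$ forces $c\in\QQ[x]$. Apply this in each $e$-degree.
\end{proof}

Call every generator other than the $x$'s and $e$'s \emph{auxiliary}. Let $\theta$ be the algebra map onto $\QQ[x,e]$ that kills the auxiliary generators.

\begin{lemma}[\textbf{Detecting cycles}]\label{lem:detect}
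The map $\theta$ kills boundaries and sends cycles into $\QQ[x][z]$.
\end{lemma}
\begin{proof}
Every term in the differential of a generator has an auxiliary factor. This proves the first claim. It also shows that $\mathsf d$ never lowers the number of auxiliary factors.

Expand a cycle as $Z=\sum_\mu Z_\mu\,\mu$, where $\mu$ runs over monomials in the auxiliary generators and $Z_\mu\in\QQ[x,e]$. The coefficient of $f_j$ in $\mathsf dZ=0$ gives
\[
\mathsf D_j\theta(Z)+\sum_g\pm Z_g\,c_{gj}=0 .
\]
Here $g$ runs over the auxiliary generators, and $c_{gj}\in\QQ[x,e]$ is the coefficient of $f_j$ in $\mathsf dg$. By Lemma \ref{lem:cramer}, it suffices to show that each term of the sum vanishes.

No linear term is a multiple of $f_j$, and products $xf_j$ occur only in the $\mathsf de_i$. A product $e_if_j$ can occur only if $\gamma\omega_i\neq0$. This settles Cases 1 and 2.

In Case 3, put $l_0=[v_1,v_2]$. The elements $[l_0,v_1]$ and $[l_0,v_2]$ are a basis of the length-three part of $L$. We must show that $Z_g=0$ for $g=\omega_i([l_0,v_j])$.

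Discard all monomials that contain a generator $1(l)$. The differential then vanishes on the $x$'s and $e$'s. The only generators with a nonzero differential are the $\tau(l)$ and the $\omega_i(l)$ with $l$ of length at least three. In particular,
\[
\mathsf d\tau(l_0)=\pm\sigma(l_0)\pm u(v_1)u(v_2),\qquad
\mathsf dg=\pm\sigma(l_0)y_i(v_j).
\]

The monomial $u(v_1)u(v_2)y_i(v_j)$ occurs only in the differential of $\tau(l_0)y_i(v_j)$. So the latter has coefficient zero in $Z$. The monomial $\sigma(l_0)y_i(v_j)$ occurs only in the differentials of $\tau(l_0)y_i(v_j)$ and of $g$. Hence $Z_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Lemma \ref{lem:detect}, $\theta$ induces an algebra map from \eqref{eq:CE} to $\QQ[x][z]$. It sends classes of weight one to linear forms in the $x$'s. So it sends the ideal they generate into $(x)\QQ[x][z]$. This ideal does not contain $z^m=\theta(z^m)$.
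\end{proof}

\subsection{Stabilization by an orbiting pair}\label{sec:orbiting}
Suppose that the diagonal induces zero from $\Ho^{BM}_d(X)$ to $\Ho^{BM}_d(X^2)$. Let $Z\subseteq\Ho^{BM}_{d+1}(\Conf^2(X))$ be an invariant complement to the image of $\Ho^{BM}_{d+1}(X^2)$.

Conjecture 4.4.3 of \cite{BG} concerns the module $\bigoplus_n\Ho^{BM}_{(d+1)n}(\Conf^{2n}(X))$, among others, taken modulo cross products with classes of $X$ of degree at least $\frac{d+1}{2}$. It predicts that this quotient is finitely generated under multiplication by $Z$.

\begin{proposition}
This prediction fails for $X=X_0\sqcup\RR^9$, where $X_0=(S^1\times S^6)\setminus\pt$.
\end{proposition}
\begin{proof}
Here $d=9$, and the hypothesis on the diagonal holds because $\Ho^{BM}_9(\RR^{18})=0$. Restriction to the open and closed subspaces $\Conf^n(X_0)$ is a surjective map of algebras.

The homology of $X_0$ lies in degrees $1,6,7$. Hence $\Ho^{BM}_{10}(X_0^2)$ and $\Ho^{BM}_9(X_0)$ vanish, and so does $\Ho^{BM}_{10}(\Conf^2(X_0))$. Thus $Z$ restricts to zero.

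Theorem \ref{thm:counter}, with $a=1$ and $k=2$, gives classes for $X_0$ of weight $4m$ and degree $20m$ outside the ideal generated by weight one. Their lifts lie in the module above, with $n=2m$. They remain nonzero after factoring out both $\Ho^{BM}_*(X)$ and $Z$.
\end{proof}

\section{Closed manifolds}\label{sec:closed}

Let $M$ be as in Theorem \ref{thm:closed}, and take $\K=\QQ$. Now $R$ is the free twisted commutative algebra on one even generator, so that $R$-modules are $\FI$-modules.

\subsection{The transfer}
Fix $s\geq0$ and $j$, and put $N[I]=\Ho^j(\Conf^{[s]\sqcup I}(M))$ and $t=\chi-s$. Let $x_i$ denote pullback along the map that forgets the point $i$.

The map that forgets a point $y$ is a fibre bundle whose fibre is a punctured copy of $M$. Let $\partial_y\colon N[I\sqcup y]\to N[I]$ be $(-1)^d$ times its Becker--Gottlieb transfer. We use three standard properties of this transfer \cite{BeG,BS}:
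\begin{itemize}
\item it is natural under pullback of bundles;
\item it is additive over fibrewise homotopy pushouts;
\item its composite with pullback is multiplication by the Euler characteristic of the fibre.
\end{itemize}

\begin{lemma}\label{lem:relations}
For $i\in I$ and $y\notin I$, write $[y\to i]$ for the map that relabels $y$ as $i$. Then
\begin{equation}\label{eq:relations}
\partial_yx_y=t-|I|\ \text{ on } N[I],\qquad
\partial_yx_i=x_i\partial_y-[y\to i]\ \text{ on } N[(I\setminus i)\sqcup y].
\end{equation}
\end{lemma}
\begin{proof}
The fibre has Euler characteristic $\chi-(-1)^d(s+|I|)$, and $\chi=0$ when $d$ is odd. This gives the first identity.

For the second, put $J=[s]\sqcup(I\setminus i)$. Pull back the bundle $\Conf^{J\sqcup y}\to\Conf^J$ to $\Conf^{J\sqcup i}$. In the resulting bundle, the point $y$ is allowed to meet the point $i$. It is therefore the fibrewise homotopy pushout of $\Conf^{J\sqcup i\sqcup y}$ and the section $y=i$, along the tangent sphere bundle at the point $i$.

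A class $\xi$ restricts to $[y\to i]\xi$ on the section, and to the pullback of this class on the sphere bundle. Write $\mathrm{tr}$ for the transfer. Naturality and additivity give
\[
x_i\,\mathrm{tr}\,\xi=\mathrm{tr}\,x_i\xi+\big(1-\chi(S^{d-1})\big)[y\to i]\xi .
\]
Since $1-\chi(S^{d-1})=(-1)^d$, the identity follows.
\end{proof}

Call an $\FI$-module a \emph{$t$-module} if it has equivariant operators $\partial_y$ satisfying \eqref{eq:relations}. In a $t$-module, the submodule generated by the weights below $m$ is stable under the $\partial_y$. So the quotient by it is again a $t$-module.

\subsection{Generators of $t$-modules}
Write $S^\lambda$ for the Specht module of a partition $\lambda$, and $c(\mu/\lambda)$ for the sum of the contents of the boxes of $\mu/\lambda$. By Pieri's rule, $R\otimes S^\lambda$ contains one copy of $S^\mu$ for each horizontal strip $\mu/\lambda$.

\begin{lemma}\label{lem:casimir}
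Let $N$ be a $t$-module that vanishes in weights below $m$, and let $W\subseteq N[m]$ be a subrepresentation. The kernel of $R\otimes W\to N$ is generated by constituents $S^\mu\subseteq R\otimes S^\lambda$, with $S^\lambda\subseteq W$ and $r=|\mu/\lambda|\geq1$, for which
\[
\kappa(\mu/\lambda):=r(t-m-r+1)-c(\mu/\lambda)+\tbinom r2
\]
is zero. Moreover, $\kappa(\mu/\lambda)\leq rt-(r-1)(m+r)$.
\end{lemma}
\begin{proof}
Let $I=J\sqcup S$ with $|J|=m$ and $|S|=r$, and let $\xi\in W[J]$. Put $x_S=\prod_{i\in S}x_i$. The operators $\partial_y$ kill $\xi$, so \eqref{eq:relations} gives
\[
\partial_yx_S\xi=
\begin{cases}
(t-m-r+1)\,x_{S\setminus y}\xi & y\in S,\\
-\sum_{i\in S}x_{S\setminus i}[y\to i]\xi & y\in J.
\end{cases}
\]
Use these formulas to define $\partial_y$ on $R\otimes W$. The kernel $K$ of the map to $N$ is then stable under the $\partial_y$. Hence $\Omega=\sum_{y\in I}x_y\partial_y$ maps $K$ into $R_+K$. Explicitly,
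\[
\Omega(x_S\xi)=r(t-m-r+1)\,x_S\xi-\sum_{y\in J,\ i\in S}(y\ i)\,x_S\xi .
\]

The last sum consists of all transpositions of $I$, minus those of $J$ and those of $S$. The sum of all transpositions acts on a Specht module by its total content. Therefore $\Omega$ acts on $S^\mu\subseteq R\otimes S^\lambda$ by the scalar $\kappa(\mu/\lambda)$. In particular, $\Omega$ is diagonalizable, so $K=(K\cap\ker\Omega)+R_+K$. Since $K[m]=0$, this proves the first claim.

The boxes of $\mu/\lambda$ lie in distinct columns, and a box in column $p$ has content $p-1-\lambda'_p$. Hence $c(\mu/\lambda)\geq\binom r2-m$, which gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
For (1) we have $t<0$, so $\kappa<0$ for all $r\geq1$. By Lemma \ref{lem:casimir}, the lowest nonzero weight of $N$ generates a free submodule. The quotient is again a $t$-module, and we repeat the argument. Free modules are projective, so $N$ is the direct sum of the resulting free modules.

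For (2), take $s=0$. If $\chi<0$, then $N$ is free, so it is generated in weights at most $\delta$. Suppose instead that $t=\chi\geq0$, and that $N$ needs a generator of weight $m>2t$. We show that $\delta\geq m-1$.

Pass to the quotient by the submodule generated in lower weights, and choose $S^\lambda\subseteq N[m]$. For $r\geq2$ we have
\[
\kappa\leq(r-1)(2t-m-r)<0 .
\]
For $r=1$, the equation $\kappa=0$ says that the added box has content $t-m$. At most one addable box has this content. If none does, then $R\otimes S^\lambda$ embeds in $N$, and $\delta\geq m$.

Otherwise, let this box lie in row $h$. Then $h-1=m-t+\lambda_h>m/2$. Since $(h-1)\lambda_{h-1}\leq m$, it follows that $\lambda_{h-1}=1$ and $\lambda_h=0$. By Lemma \ref{lem:casimir}, every constituent of the kernel of $R\otimes S^\lambda\to N$ has at least $h$ rows.

For large $n$, the partition
\[
\mu=(n-m+1,\lambda_1,\dots,\lambda_{h-2})
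\]
has only $h-1$ rows, and $\mu/\lambda$ is a horizontal strip. So $S^\mu$ embeds in $N[n]$. Its dimension grows like $n^{m-1}$, and hence $\delta\geq m-1$.

Both terms of the bound are attained. For $M=S^2$ and $j=1$, we have $\delta=2$ and the generation degree is $4=2\chi$ \cite[Example 4.12]{Ba}.

For $M=S^d$ with $d\geq3$ odd, the bundle $\Conf^n(S^d)\to S^d$ has a section and has fibre $\Conf^{n-1}(\RR^d)$. Thus $\Ho^{d-1}(\Conf^n(S^d))$ has dimension $\binom{n-1}{2}$ for $n\geq1$. Here $\delta=2$, and the first nonzero group has weight $3=\delta+1$.
\end{proof}

\subsection{Secondary stability}

\begin{proof}[Proof of Corollary \ref{cor:manifolds}]
The failures for $k\geq2$ are the case $a=1$ of Theorem \ref{thm:counter}. Theorem \ref{thm:main}(2) covers $k=0$. It also covers $k=1$ for noncompact $M$, since then $\Ho^d(M)=0$.

Let $M$ be closed with $d\geq4$, and choose $s\geq 0$ with $s>\chi$. The complex $C[I]=E_{[s]\sqcup I}^\vee$ consists of free $R_{U_0}$-modules, and its homology is $\cH'[I]=\cH[[s]\sqcup I]$. By Poincar\'e duality and Theorem \ref{thm:closed}(1), $\cH'$ is free over $R_{U_0}$.

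Lifting generators to cycles gives an $R_{U_0}$-linear quasi-isomorphism $\cH'\to C$. By Lemma \ref{lem:five}, the natural map from $\cH'/U_0\cH'$ to the homology of $Q(C)$ is an isomorphism. The target is $\bQ_0$ with $s$ marked points.

Proposition \ref{prop:derived}(2) now shows that, for each $j$, the group $(\cH'/U_1\cH')[n]^{n+s+j}$ vanishes for large $n$. This group surjects onto $\cQ_1[n+s]^{n+s+j}$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:counter} decide the conjecture for each pair $(a,k)$. However, our counterexamples use one dimension $d$ for each pair, and we have not addressed the filtered statement conjectured for $k=\frac{d-1}{2}$. We leave two further questions open.

\begin{question}
Is every finite complex of sufficiently large homological dimension stable of order $1$ over $\QQ$?
\end{question}

\begin{question}
With integral coefficients, is $\Ho^j(\Conf^\bullet(M))$ generated in degrees at most $j+O(1)$ for a fixed closed manifold $M$ of dimension at least $3$?
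\end{question}

\end{document}
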